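\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\gram}[3]{\left(\begin{smallmatrix}#1&#2\\#2&#3\end{smallmatrix}\right)}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Replacing curves in Nikulin configurations]{Replacing curves in Nikulin configurations on arbitrary Kummer surfaces}
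\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sixteen disjoint smooth rational curves on a projective K3 surface
form a Nikulin configuration, and they determine an abelian surface
$B$. For $B$ of Picard number one, and under a parity condition on a
Pell--Fermat equation, Roulleau and Sarti constructed a second
configuration by replacing one curve. We extend their theorem to every
complex abelian surface. When $B$ has Picard number at least two, a
curve can be replaced in infinitely many ways, except for twelve
N\'eron--Severi lattices, for which there are $0$, $1$ or $3$ ways. We
identify the new abelian surface as an explicit quotient of $B$, and
we show that the construction iterates freely. We then prove that, for
all but finitely many N\'eron--Severi lattices, one cannot reach all
the Nikulin configurations by successive replacements, even by
changing fifteen curves at each step.
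\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a complex abelian surface. The minimal resolution
$X=\Km(B)$ of $B/\pm1$ is a K3 surface. It carries sixteen disjoint
smooth rational curves, or $(-2)$-curves, $A_1,\dots,A_{16}$, one
above each point of $B[2]$. Such a set of curves is called a
\emph{Nikulin configuration}. Nikulin \cite{N1} proved that every such
configuration on a projective K3 surface comes from an abelian
surface. The isomorphism class of that surface is the \emph{Kummer
structure} defined by the configuration. Two configurations define the
same Kummer structure exactly when they lie in the same orbit of
$\Aut(X)$.

Shioda \cite{Sh} asked whether a K3 surface can have several Kummer
structures. Gritsenko and Hulek \cite{GH} showed that it can, by
comparing $B$ with its dual. Hosono, Lian, Oguiso and Yau \cite{HLOY}
then identified the Kummer structures with the Fourier--Mukai partners
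of $B$. These arguments do not exhibit the curves.

Roulleau and Sarti found such curves in \cite{RS1}, and more generally
in \cite[Theorem 1]{RS2}. Suppose that $\NS(B)=\ZZ M$, with $M$ ample
and $M^2=2t$ not a square, and let $(\alpha_0,\beta_0)$ be the
fundamental solution of $\alpha^2-2t\beta^2=1$. When $\beta_0$ is
even, they construct a second $(-2)$-curve disjoint from
$A_2,\dots,A_{16}$. They prove that the resulting Kummer structure is
different from $B$ unless $\alpha^2-2t\beta^2=-1$ is solvable, in
which case the two configurations are exchanged by the involution of a
double plane.

Our first goal is to remove every hypothesis on $B$ from that theorem.
Let us call \emph{replacement} of $A_1$ a $(-2)$-curve $A_1'\neq A_1$
disjoint from $A_2,\dots,A_{16}$. A class $D$ on $B$ induces a class
$L_D$ on $X$, orthogonal to the $A_i$, with $L_D^2=2D^2$. For $D$
ample, $K(D)$ is the kernel of the isogeny $B\to\hat B$ defined by
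$D$, and $K(D)[p]$ is its $p$-torsion subgroup. We write $\rho$ for
the Picard number, $U(d)=\gram0d0$ and $U=U(1)$.

\begin{thm}\label{thm:main}
Let $B$ be any complex abelian surface.

a) If $\rho(B)=1$, the curve $A_1$ has one replacement when $2t$ is
not a square and $\beta_0$ is even, and none otherwise. If
$\rho(B)\geq2$, it has infinitely many replacements, except in the
following twelve cases:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c}
\NS(B)&\text{replacements}\\ \hline
U,\quad U(2),\quad U(4),\quad U\oplus\la-2\ra,\quad U\oplus\la-4\ra&0\\
U\oplus\gram{-2}{0}{-2},\quad U\oplus\gram{-2}{1}{-2}&0\\
U(3),\quad U(6),\quad\gram022,\quad\gram032&1\\
U(5)&3
\end{array}
\]

b) The classes of the replacements are the classes
\[
A_1'=2L_D-(2k+1)A_1,\qquad k\geq1,\quad D\text{ ample},\quad D^2=k(k+1),
\]
such that $2DD'\geq(2k+1)a$ for every integer $0<a\leq2k$ and every
non-zero nef class $D'\in\NS(B)$ with $D'^2=a^2-1$.

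c) Let $p$ be the odd one of the integers $k$, $k+1$. The Kummer
structure defined by $A_1',A_2,\dots,A_{16}$ is $B'=B/K(D)[p]$.

d) A sequence of replacements of one curve at a time, in which no step
removes the curve introduced by the previous step, never returns to an
earlier configuration. The translation groups $B[2]$ and $B'[2]$
generate their free product in $\Aut(X)$.
\end{thm}

Corollary \ref{cor:rankone} and Proposition \ref{prop:plane} recover
the negative Pell--Fermat criterion and the double plane of
\cite{RS2}. Part b) is a finite test, and it is close to known results
on Seshadri constants. Indeed, by Bauer, Grimm and Schmidt
\cite{BGS,BS}, a submaximal curve $C\subset B$ of multiplicity $m$ at
the origin satisfies $C^2-m^2\in\{-1,-4\}$; the replacements come from
the second case. Schmidt \cite{Sc} gave an algorithm which computes
these curves. Our contribution in Theorem \ref{thm:main} is the count
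in a), together with c) and d). For $2t=k(k+1)$, it was observed in
\cite{RS1} that alternating two replacements gives infinitely many
configurations.

The strongest statement one could hope for is that repeated
replacements, of several curves at a time if necessary, produce every
Nikulin configuration on $X$. Let us say that two configurations are
\emph{linked} if they are joined by a finite sequence of
configurations in which consecutive terms have at least one curve in
common. Our second result is that this statement is almost always
false.

\begin{thm}\label{thm:link}
There is an absolute constant $\Delta_0$ with the following property.
If $|\det\NS(B)|\geq\Delta_0$, then the Nikulin configurations which
define any given Kummer structure on $\Km(B)$ meet infinitely many
linkage classes.
\end{thm}

The hypothesis excludes finitely many lattices; for $\rho(B)=1$ it
says that $t$ is large. We do not compute $\Delta_0$ or list the
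exceptions. Some exceptions are necessary, since a generic Jacobian
Kummer surface has at most two linkage classes (Section
\ref{sec:examples}). The proof gives, as a by-product, a result on all
K3 surfaces (Theorem \ref{thm:K3}): \emph{if the Picard number is at
least $3$ and the discriminant is large, the graph which joins
disjoint $(-2)$-curves is empty or has infinitely many connected
components.}

\section{Construction of Nikulin configurations}

\subsection{Preliminaries}

\subsubsection{Known results on the cohomology of a Kummer surface}

We number the curves so that $A_1$ lies above the origin. The map
$D\mapsto L_D$ is a Hodge isometry from $H^2(B,\ZZ)(2)$ onto the
orthogonal complement of the $A_i$. A class $D\in H^2(B,\ZZ)$ is an
alternating form on $H_1(B,\ZZ)$, so it induces one on
$B[2]=H_1(B,\ZZ/2\ZZ)$.

\begin{lem}[{\cite{N1}, \cite[VIII.5]{BHPV}}]\label{lem:glue}
The group $H^2(X,\ZZ)$ consists of the classes
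$\frac12(L_D-\sum b_iA_i)$, with $D\in H^2(B,\ZZ)$ and $b_i\in\ZZ$,
such that $i\mapsto b_i\bmod2$ is a polynomial function of degree at
most $2$ on $B[2]$ with polar form $D\bmod2$. In particular, if at
most four of the $b_i$ are odd, then either none is odd and $D$ is
divisible by $2$, or exactly four are odd and $D$ is not divisible by
$2$.
\end{lem}

\subsubsection{The nef cone of a K3 surface}

Let $Y$ be a projective K3 surface with $\rho(Y)\geq3$ which contains
a $(-2)$-curve. The rays of its positive cone form a hyperbolic space
$\HH$, whose sphere at infinity consists of isotropic rays. The
\emph{mirror} of a $(-2)$-class $\delta$ is the hyperplane
$\delta^\perp$ of $\HH$. The mirrors form a locally finite family, and
the nef cone is one of the chambers they cut out. The \emph{cap} of a
$(-2)$-curve $\delta$ is the subset $\{z\mid z\delta\leq0\}$ of the
sphere at infinity.

\begin{lem}\label{lem:caps}
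i) The $(-2)$-curves form finitely many orbits under $\Aut(Y)$.

ii) The union of their caps is dense in the sphere at infinity.

iii) The caps of two curves $\delta,\delta'$ are disjoint if
$\delta\delta'>2$, and have one common point if $\delta\delta'=2$.
\end{lem}

\begin{proof}
Part i) is due to Sterk \cite{St}. If ii) were false, some half-space
of $\HH$ would meet no mirror. But the arithmetic group $O(\NS(Y))$
has finite covolume, so the orbit of a point of a mirror accumulates
at every point at infinity. For iii), observe that $\delta+\delta'$
lies inside the positive cone in the first case, and on its boundary
in the second.
\end{proof}

\subsection{The curves which can replace $A_1$}

Put $S=\NS(B)$, $n=\rho(B)$ and
\[
N=S\oplus\ZZ e,\qquad e^2=-1.
\]
The map $j(D+be)=L_D+bA_1$ doubles intersection numbers. By Lemma
\ref{lem:glue}, it identifies $N$ with the orthogonal complement of
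$A_2,\dots,A_{16}$ in $\NS(X)$. Let $\cP\subset N_\RR$ be the positive
cone, so that $\cP\cap e^\perp$ is the ample cone of $B$.

A \emph{root} is a vector $R=D-\alpha e\in N$ with $R^2=-1$. Since
$D^2=\alpha^2-1$ is even, the integer $\alpha=Re$ is odd. We say that
$R$ is \emph{even} if $D\in2S$, that is, if $R\equiv e\bmod2N$. Two
distinct mirrors $R^\perp$, $R'^\perp$ meet in $\cP$ if and only if
$RR'=0$. An even root has odd product with every root, so its mirror
meets no other mirror.

Let $Q$ be the closed chamber adjacent to $e^\perp$ on the side
$xe\geq0$. A root is \emph{positive} if it is non-negative on $Q$. It
is a \emph{wall} if moreover it vanishes on a face of codimension one.
As for any reflection group, distinct walls have non-negative product
and every positive root is a sum of walls. A root $D-\alpha e\neq\pm e$
is positive if and only if $D$ is nef, and the walls other than $e$
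have $\alpha\geq1$.

\begin{prop}\label{prop:curves}
The cone $j(Q)$ consists of nef classes. The replacements of $A_1$ are
the classes $j(R)$, where $R\neq e$ is an even wall. If $x\in\cP$ lies
on the mirror of such a wall, the curves orthogonal to $j(x)$ are
$j(R),A_2,\dots,A_{16}$. If $x$ is interior to $Q$, they are
$A_2,\dots,A_{16}$.
\end{prop}

\begin{proof}
Let $\Gamma=\frac12(L_D-\sum b_iA_i)$ be a $(-2)$-class and put
$v=D-b_1e$. Then
\[
\Gamma j(x)=vx\quad(x\in N_\RR),\qquad v^2=-4+\sum_{i\geq2}b_i^2.
\]
Suppose that $vx=0$ for some $x\in\cP$, so that $v=0$ or $v^2<0$. Then
at most four of the $b_i$ are odd, and Lemma \ref{lem:glue} leaves
three possibilities:
\begin{enumerate}
\item $v=0$ and $\Gamma=\pm A_i$ with $i\geq2$;
\item $v/2$ is a root and $\Gamma=j(v/2)$;
\item $v$ is a root which is not even.
\end{enumerate}
Thus no $(-2)$-class changes sign on $j(Q)$. For $H$ ample on $B$ and
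$\eta>0$ small, $H-\eta e$ is interior to $Q$ and $L_H-\eta A_1$ is
nef. This proves the first and the last assertions.

Let $R$ be an even wall and $x\in\cP\cap R^\perp$. Then $x$ belongs to
$Q$ and lies on no other mirror. By the list above, the only
$(-2)$-classes orthogonal to $j(x)$ are $\pm j(R)$ and $\pm A_i$,
$i\geq2$. The class $j(R)$ is effective by Riemann--Roch, and its
components are $(-2)$-curves orthogonal to the big and nef class
$j(x)$. It is therefore irreducible.

Conversely, a replacement has class $j(R)$ for a positive root $R$.
The sum of the curves of a Nikulin configuration is divisible by $2$,
hence so is $j(R)-A_1$, and $R$ is even. For $x\in Q$ the class
$j(x+(xR)R)$ is nef, so it is non-negative on the effective classes
$j(R')$ given by the walls $R'$. The projection of $Q$ to $R^\perp$ is
thus contained in $Q$, and $R$ is a wall.
\end{proof}

The walls are found by the following form of Vinberg's algorithm
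\cite{Vi}. Recall that the classes of elliptic curves on $B$ are the
primitive nef classes of square $0$.

\begin{lem}\label{lem:walls}
The walls with $\alpha=1$ are the roots $E-e$, where $E$ is the class
of an elliptic curve. A positive root $R=D-\alpha e$ with
$\alpha\geq3$ is a wall if and only if $RR'\geq0$ for all the positive
roots $R'$ with $0<R'e<\alpha$. It suffices to test the walls $R'$.
\end{lem}

\begin{proof}
For $m\geq2$, the root $mE-e=m(E-e)+(m-1)e$ is not a wall. The root
$E-e$ is a sum of walls, all orthogonal to $E$ because $E$ is in the
closure of $Q$. Such a wall is $e$ or some $mE-e$, hence $E-e$ is a
wall.

Let $\alpha\geq3$. The mirrors $e^\perp$ and $R^\perp$ are at distance
$\operatorname{arccosh}\alpha$, and their common perpendicular joins
$D$ to $x=e+\alpha R$. We have $xe=\alpha^2-1$ and
$xR'=R'e+\alpha RR'$. If $R$ is a wall, then $x$ is non-negative on
all the walls, hence on all the positive roots, and the condition
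follows.

If $R$ is not a wall, it is a sum of other walls. Then $x\notin Q$:
otherwise these walls would vanish at $x$, and so would all be
orthogonal to $R$. Hence $xR'<0$ for some wall $R'\neq e$. It follows
that $RR'<0$ and that $R'^\perp$ crosses the common perpendicular, so
that $R'e<\alpha$.
\end{proof}

Writing an even root as $2D-(2k+1)e$, we obtain Theorem
\ref{thm:main}~b). If $n=1$, the roots are the vectors
$\beta M-\alpha e$ with $\alpha^2-2t\beta^2=1$. The chamber has a
second wall exactly when $2t$ is not a square, and that wall is
$\beta_0M-\alpha_0e$. This proves a) for $n=1$.

\subsection{The new Kummer structure}

Let $R=2D-(2k+1)e$ be a wall, with $k\geq1$. Write
$\{k,k+1\}=\{p,2q\}$ with $p$ odd, and put $\varepsilon=p-2q=\pm1$.
Thus $D^2=2pq$ and $2k+1=p+2q$.

\begin{proof}[Proof of Theorem \ref{thm:main}~c)]
We extend $j$ to $H^2(B,\QQ)\oplus\QQ e$. The vector $w=D/p-e$
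satisfies $w^2=-\varepsilon/p$ and $wR=-\varepsilon$. It follows that
\[
\psi(x)=\varepsilon x+2(xD)w
\]
is an isometry from $H^2(B,\QQ)$ onto $R^\perp$. It acts by
$\varepsilon$ on $H^{2,0}(B)$, and $\psi(D)=(2k+1)D-2k(k+1)e$ lies in
$\cP$.

Choose a basis $x_1,y_1,x_2,y_2$ of $H^1(B,\ZZ)$ such that
$D=d_1u_1+d_2u_2$, with $u_i=x_i\wedge y_i$ and $d_i>0$. Then
$u_1u_2=1$ and $d_1d_2=pq$. Since $p$ and $q$ are coprime, we can
write $d_i=p_iq_i$ with $p_1p_2=p$ and $q_1q_2=q$. The isogeny
$f:B\to B'=B/K(D)[p]$ has degree $p^2$, and $f^*H^1(B',\ZZ)$ has the
basis $p_1x_1,p_1y_1,p_2x_2,p_2y_2$. Consider the isometry
$\theta=\psi\circ\frac1pf^*$.

\emph{Let us prove that $\theta$ is integral.} The lattice
$\frac1pf^*H^2(B',\ZZ)$ is generated by $\frac{p_1}{p_2}u_1$,
$\frac{p_2}{p_1}u_2$ and four integral classes orthogonal to $D$. On
the last four, $\psi$ acts by $\varepsilon$. Using $\varepsilon+2q=p$,
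we find
\[
\psi\Bigl(\frac{p_1}{p_2}u_1\Bigr)=p_1^2u_1+2q_2^2u_2-2p_1q_2e,
\]
and symmetrically for $\frac{p_2}{p_1}u_2$. So $\theta$ maps
$H^2(B',\ZZ)$ into $H^2(B,\ZZ)\oplus\ZZ e$. Moreover
$p^2\theta(y)=\varepsilon pf^*y+2(Df^*y)(D-pe)$, whence
\begin{equation}\label{eq:mod2}
\theta(y)\equiv f^*y\bmod2.
\end{equation}

\emph{Let us construct the isomorphism.} As $p$ is odd, $f$ identifies
$B[2]$ with $B'[2]$. We number the exceptional curves $\tilde A_i$ of
$X'=\Km(B')$ accordingly, and we define a Hodge isometry
$\Phi:H^2(X',\QQ)\to H^2(X,\QQ)$ by
\[
\Phi(L_y)=j(\theta(y)),\qquad\Phi(\tilde A_1)=j(R),\qquad
\Phi(\tilde A_i)=A_i\quad(i\geq2).
\]
Let $\frac12(L_y-\sum b_i\tilde A_i)$ be an integral class. By
\eqref{eq:mod2} and because $R$ is even, its image differs by an
integral class from $\frac12(L_{f^*y}-\sum b_iA_i)$, which is integral
by Lemma \ref{lem:glue}. Both lattices being unimodular, $\Phi$ is an
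isometry over $\ZZ$.

Let $y$ be the ample rational class with $f^*y=pD$. For small
$\eta>0$, the class $L_y-\eta\sum\tilde A_i$ is ample. Its image
$j(\psi(D))-\eta(j(R)+\sum_{i\geq2}A_i)$ is ample too, by Proposition
\ref{prop:curves}. By the Torelli theorem, $\Phi$ is induced by an
isomorphism $X'\simeq X$, which takes the curves $\tilde A_i$ to
$j(R),A_2,\dots,A_{16}$.
\end{proof}

\begin{cor}\label{cor:rankone}
Suppose that $n=1$ and put $d=\gcd(p,t)$. Then $B'\simeq B/K(M)[d]$.
One has $B'\simeq B$ if and only if $\alpha^2-2t\beta^2=-1$ is
solvable.
\end{cor}

\begin{proof}
Here $D=bM$ with $b=\beta_0/2$, and $pq=tb^2$. Hence $p=dr^2$, where
$r=\gcd(p,b)$, and $K(D)[p]$ is the inverse image of $K(M)[d]$ under
multiplication by $r$. This gives the first assertion. A complex
abelian surface of Picard number one has $\End(B)=\ZZ$, and
$K(M)[d]\simeq(\ZZ/d\ZZ)^2$. So $B'\simeq B$ if and only if $d=1$. In
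that case $r^2-2t(b/r)^2=\varepsilon$, and $\varepsilon=-1$ by the
minimality of $\beta_0$. Conversely, if $(r,s)$ is the fundamental
solution of the negative equation, then $\alpha_0=2r^2+1$, and
$p=k=r^2$ is prime to $t$.
\end{proof}

The double plane of \cite{RS2} exists in any Picard number:

\begin{prop}\label{prop:plane}
Suppose that $K(D)[p]=B[r]$ for some $r$. Then $A_2,\dots,A_{16}$ are
contracted by a double cover $X\to\PP^2$ branched over six lines,
whose involution exchanges $A_1$ and $A_1'=j(R)$.
\end{prop}

\begin{proof}
We have $p=r^2$ and $D/r\in S$. The vector $h=D/r-re=rw$ satisfies
$h^2=-\varepsilon$ and $hR=-\varepsilon r$. Lemma \ref{lem:walls}
excludes $\varepsilon=1$. Thus $h^2=1$ and $R+e=2rh$, so $h$ is
interior to $Q$. The class $j(h)$ is nef of square $2$, and the curves
orthogonal to it are $A_2,\dots,A_{16}$. If it had a base point, we
would have $j(h)=2F+A_i$ with $F$ elliptic and $i\geq2$, which
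contradicts Lemma \ref{lem:glue}. So it defines a double cover. The
branch sextic has $15$ nodes and is therefore a union of six lines.
The involution fixes $j(h),A_2,\dots,A_{16}$ and acts by $-1$ on their
orthogonal complement. It thus sends $e$ to $-e+2rh=R$.
\end{proof}

\subsection{The number of replacements in higher Picard number}

Let $n\geq2$ and suppose that $Q$ has finitely many even walls. We
show that $S$ is one of the twelve lattices of Theorem \ref{thm:main},
and we count the even walls of these lattices.

The lattice $N(2)$ is the N\'eron--Severi lattice of a K3 surface
\cite[Corollary 2.9]{Mo}, so Lemma \ref{lem:caps} applies to the walls
of $Q$. Let $\Sym(Q)\subset O(N)$ be the stabilizer of $Q$. The
stabilizer of $e$ in $\Sym(Q)$ is the group $G$ of all isometries of
$S$ which preserve the ample cone. The elements of $\Sym(Q)$ acting
trivially on $N/2N$ permute the even walls, so $G$ has finite index in
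$\Sym(Q)$. By Lemma \ref{lem:caps}~i), the integer $\alpha=Re$ is
bounded on the set of walls.

Let $\Omega$ be the set of ample classes $y\in S_\RR$ with $y^2=1$.
The map $y\mapsto y-e$ identifies it with the complement of the cap of
$e$. The cap of a wall $R=D-\alpha e\neq e$ meets $\Omega$ in
\[
\Sigma_R=\{y\in\Omega\mid yD\leq\alpha\}.
\]
Since $\alpha$ is bounded, these closed sets form a locally finite
family. By Lemma \ref{lem:caps}~ii), \emph{they cover $\Omega$}. By
iii), two of them can meet only if $RR'=0$, or at a single point if
$RR'=1$.

\begin{lem}\label{lem:same}
Suppose that $B$ is simple or that $n\geq3$. Then the integer $\alpha$
is the same for all the walls other than $e$.
\end{lem}

\begin{proof}
Here $G$ is infinite, and the stabilizer of an ample class is finite.
Hence $e$ is the only even wall.

Let $R=D-\alpha e$ and $R'=D'-\alpha'e$ be orthogonal walls. The
reflection $s(x)=x+(xv)v$ in $v=R-R'$ exchanges them. For $x$ interior
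to $Q$, the point $x+(xR)R+(xR')R'$ lies on both mirrors and is
positive on the other walls. Near that point $Q$ is a quadrant
preserved by $s$, so $s(Q)=Q$. Now $s(e)=e+(\alpha-\alpha')v$ is an
even wall, and therefore $\alpha=\alpha'$.

Two sets $\Sigma_R$ with different values of $\alpha$ can thus meet
only when $RR'=1$, and the meeting points form a closed discrete set.
If $n\geq3$, this set does not disconnect $\Omega$, and the Lemma
follows. If $B$ is simple, this set is empty: $RR'=1$ gives
$(DD')^2-D^2D'^2=(\alpha+\alpha')^2$, so that $S$ would be isotropic.
\end{proof}

\subsubsection{Case when $B$ is simple}

Then $\alpha\geq3$, and we look for a contradiction. Let
$R_1,\dots,R_r$ be pairwise orthogonal walls other than $e$, with
$1\leq r\leq n-1$. Let $\Pi\subset N_\RR$ be their orthogonal
complement. The projection of $e$ to $\Pi$ is
\[
v=e+\alpha(R_1+\dots+R_r)\in\cP,\qquad v^2=r\alpha^2-1.
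\]
So each isotropic ray of $\Pi$ in the closure of $\cP$ is a point of
$\Omega$. The boundaries of the $\Sigma_{R_i}$ meet there at right
angles, hence this point is a limit of points outside
$\bigcup\Sigma_{R_i}$. It therefore belongs to a further set
$\Sigma_R$. Since products equal to $1$ do not occur, $R$ is
orthogonal to $R_1,\dots,R_r$.

By induction we can take $r=n-1$. Then $\Pi$ is a plane, and its two
isotropic rays give two walls $R,R'\in\Pi$. These are distinct,
because a root in $\Pi$ takes opposite signs on the two rays. They
have the same square and the same product $\alpha$ with $v$, so
$R+R'=2\alpha v/v^2$. Hence $4\alpha^2/v^2=(R+R')^2$ is an integer.
This is impossible, as $v^2\geq8$ is prime to $\alpha$.

\subsubsection{Case when $B$ is not simple and $n\geq3$}

By Lemmas \ref{lem:walls} and \ref{lem:same}, all the walls other than
$e$ come from elliptic curves. Fix such a curve $E$. The boundary
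$\{yE=1\}$ of $\Sigma_{E-e}$ has positive dimension and is covered by
the sets $\Sigma_{E'-e}$ with $EE'\in\{1,2\}$. Those with $EE'=2$
contribute a discrete set, so those with $EE'=1$ already cover it.

In particular $S=U\oplus T(-1)$, where $U$ has an isotropic basis
$E,E_0$ and $T$ is even and positive definite of rank $1$ or $2$. The
isotropic classes having product $1$ with $E$ are
$E_w=\frac12|w|^2E+E_0+w$, for $w\in T$. For $y=aE+bE_0+v$ with
$v\in T_\RR$, we have $yE=b$ and
\begin{equation}\label{eq:cover}
2b\,yE_w=y^2+|v-bw|^2.
\end{equation}
Taking $b=y^2=1$, we see that the covering radius of $T$ is at most
$1$. In rank $1$ this gives $T=\la2\ra$ or $\la4\ra$. In rank $2$, the
covering radius is the circumradius of a non-obtuse triangle spanned
by a reduced basis. The squared sides of this triangle are even
integers, at most $4$, and a side of square $4$ is a diameter. They
are therefore $(2,2,4)$ or $(2,2,2)$, and $T=\gram202$ or
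$\gram{2}{-1}{2}$.

Conversely, these four lattices have covering radius at most $1$, and
each is the only even positive definite lattice of its rank and
determinant. Let $S=U\oplus T(-1)$ for one of them, and let
$R=D-\alpha e$ be a positive root with $\alpha\geq3$. Among the
elliptic classes $E$ with $E\cdot S=\ZZ$, choose one for which $b=DE$
is minimal. It gives a decomposition as above, and \eqref{eq:cover}
yields $2b^2\leq2b\,DE_w\leq D^2+b^2$ for a suitable $w$. Thus
$b<\alpha$, that is $R(E-e)<0$, and $R$ is not a wall. So $A_1$ has no
replacement. For self-products of elliptic curves, this agrees with
the Seshadri constants computed by Bauer and Schulz \cite{BSc}.

\subsubsection{Case when $B$ is not simple and $n=2$}

Now $S=\gram{0}{d}{2c}$ with $d>0$, and there are two elliptic classes
$E,E'$. The groups $G$ and $\Sym(Q)$ are finite. By Lemma
\ref{lem:caps}, $Q$ is a polygon of finite area. Two consecutive sides
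$R,R'$ meet at a finite vertex if $RR'=0$, and at the ideal vertex
$R+R'$ if $RR'=1$. Such polygons belong to Nikulin's classification
\cite{N2}; we determine directly those which occur here. If $d=1$,
then $S=U$.

\emph{Sub-case $d$ even.} All products in $S$ are even. So the mirrors
are disjoint, and a chamber is determined by any one of its walls. The
vector $E-2e$ has square $-4$ and even product with $N$. Its
reflection exchanges $e$ and $E-e$, hence belongs to $\Sym(Q)$. The
same holds for $E'-2e$. These two reflections generate a finite group,
so $|(E-2e)(E'-2e)|<4$, that is $EE'\in\{2,4,6\}$.

Let $i$ be the index of $\ZZ E+\ZZ E'$ in $S$. Then $S$ contains a
class $(aE+E')/i$ with $a$ prime to $i$. Its square is even, so $i^2$
divides $EE'$. Thus $S$ is $U(2)$, $U(4)$, $U(6)$ or $\gram022$.

\emph{Sub-case $d\geq3$ odd.} For a side $R$, we have
$N=\ZZ R\oplus N_R$, where $N_R$ is a binary lattice of determinant
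$-d^2$. It is isotropic, so $O(N_R)$ is finite, and the side cannot
have two finite vertices. An ideal vertex $F=R+R'$ is primitive: if
$F/m\in N$ with $m\geq2$, the root $F/m-R$ would take both signs on
$Q$.

Fix $x$ in the interior of $Q$ and choose an ideal vertex $F=R+R'$
with $xF$ maximal. Scale $x$ so that
\begin{equation}\label{eq:sum}
xR+xR'=xF=1.
\end{equation}
We bound $xR$; the same bounds hold for $xR'$. If the other end of the
side $R$ is an ideal vertex $F'$, then $x^2=2(xF)(xF')/FF'-(xR)^2$,
and so
\begin{equation}\label{eq:ideal}
xR<\sqrt{2/FF'}.
\end{equation}
In a basis of $N_R$ beginning with $F$, the Gram matrix is
$\gram{0}{d}{c'}$. Hence $d$ divides $FF'$. If the discriminant group
of $N$ is cyclic, then $c'$ is prime to $d$, and $F'^2=0$ shows that
$d^2$ divides $FF'$.

If the side $R$ ends on an orthogonal side $R''$, then
$N=\ZZ h\oplus\ZZ R\oplus\ZZ R''$ with $h\in\cP$ and $h^2=d^2$. We
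have $F=h-dR''$, and the ideal end of $R''$ is $F'=h-dR$. The identity
$d^2x^2=2(xF)(xF')-(d\,xR-xF)^2$ gives
\begin{equation}\label{eq:finite}
xR<(1+\sqrt2)/d.
\end{equation}

Suppose that the discriminant group is cyclic. Then \eqref{eq:sum},
\eqref{eq:ideal} and \eqref{eq:finite} force $d=3$. Since
$2\sqrt2<3$, there is a finite vertex, and
$N\simeq\la9\ra\oplus\la-1\ra^2$. Comparing the determinants of the
non-degenerate quotients of the forms modulo $3$, we get
$c\equiv1\bmod3$. Thus $S\simeq\gram032$.

Suppose that it is not cyclic. Then there is no finite vertex. If
$FF'$ is odd, then $N_R$ contains $\ZZ F+\ZZ F'$ with odd index and is
an even lattice. In that case $R$ is, like $e$, a characteristic
vector of $N$, so $R\equiv e\bmod2N$ because $\det N$ is odd. This
cannot hold for both $R$ and $R'$, since $F$ is primitive. So
$FF'\geq2d$ for one of the two sides, and $1<\sqrt{2/d}+\sqrt{1/d}$.
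Hence $d\in\{3,5\}$ and $S\simeq U(d)$.

It remains to apply Lemma \ref{lem:walls} to the eight lattices found.
We write $(a,b;\alpha)$ for $D-\alpha e$, where $D$ has coordinates
$(a,b)$ in the basis of the given Gram matrix. The walls other than
$e$ are the following, the even ones being in bold:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l}
U,\ U(2)&(1,0;1),\ (0,1;1)\\
U(3)&(1,0;1),\ \mathbf{(2,2;5)},\ (0,1;1)\\
U(4)&(1,0;1),\ (1,1;3),\ (0,1;1)\\
U(5)&(1,0;1),\ \mathbf{(4,2;9)},\ (4,3;11),\ \mathbf{(6,6;19)},\\
&\qquad(3,4;11),\ \mathbf{(2,4;9)},\ (0,1;1)\\
U(6)&(1,0;1),\ (2,1;5),\ \mathbf{(2,2;7)},\ (1,2;5),\ (0,1;1)\\
\gram022&(1,0;1),\ \mathbf{(0,2;3)},\ (-1,2;1)\\
\gram032&(1,0;1),\ (1,1;3),\ \mathbf{(0,2;3)},\ (-1,4;3),\ (-1,3;1)
\end{array}
\]
Together with $e$, each list forms a cycle in which consecutive walls
have product $0$ or $1$. The polygon therefore closes up, and the list
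is complete. This ends the proof of Theorem \ref{thm:main}~a).

\subsection{Iterating the construction}

\begin{proof}[Proof of Theorem \ref{thm:main}~d)]
Suppose that $\cC_i$ is obtained from $\cC_{i-1}$ by replacing
$\Gamma_i$ with $\Gamma_i'$, and that $\Gamma_{i+1}\neq\Gamma_i'$. Let
$w_i$ be the positive multiple of $\Gamma_i'-\Gamma_i$ of square $-1$.
Part b), applied to the abelian surface of $\cC_i$, gives
\[
w_i=-\frac{L-(k+1)\Gamma_i'}{\sqrt{2(k+1)}},\qquad
w_{i+1}=\frac{L'-(k'+1)\Gamma_{i+1}}{\sqrt{2(k'+1)}},
\]
where $k,k'\geq1$ and $L,L'$ are nef classes orthogonal to $\cC_i$, of
squares $2k(k+1)$ and $2k'(k'+1)$. By the Hodge index theorem,
$w_iw_{i+1}\leq-\sqrt{kk'}\leq-1$. So $w_{i+1}-w_i$ has non-negative
square and positive product with $L$; it lies in the closed positive
cone. Let $H$ be a big and nef class orthogonal to $\cC_0$. Then
$0<Hw_1<Hw_2<\cdots$, so the total degree of $\cC_i$ with respect to
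$H$ is strictly increasing.

The groups $B[2]$ and $B'[2]$ act freely on the curves of their
configurations $\cC$ and $\cC'$. Let $g_1,\dots,g_l$ be non-trivial
elements taken alternately in these two groups. The pairs
$g_1\cdots g_i\{\cC,\cC'\}$, $0\leq i\leq l$, are the consecutive
steps of a sequence as above. They are distinct, hence
$g_1\cdots g_l\neq1$.
\end{proof}

\section{Configurations which cannot be reached by replacements}

\subsection{The general problem}

Let $Y$ be a projective K3 surface of Picard number $\rho\geq3$. Put
$\Lambda=\NS(Y)$ and $\Delta=|\det\Lambda|$. Let $\mathcal G_m$ be the
graph whose vertices are the $(-2)$-curves of $Y$, two curves being
joined when their intersection number is at most $m$. The aim of this
Section is to prove:

\begin{thm}\label{thm:K3}
There is an absolute constant $c>0$ such that, if
$3\leq m\leq c\Delta^{1/\rho}$, the $\Aut(Y)$-orbit of any
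$(-2)$-curve meets infinitely many connected components of
$\mathcal G_m$.
\end{thm}

Theorem \ref{thm:link} follows. Indeed
$|\det\NS(X)|=2^{6-\rho(B)}|\det\NS(B)|$, the curves of linked
configurations all lie in one component of $\mathcal G_3$, and
automorphisms preserve Kummer structures.

To prove Theorem \ref{thm:K3}, we find a point of $\HH$ from which the
mirrors of each component are seen under a small angle.

\subsection{Covolumes of sublattices}

The ideas of this subsection come from reduction theory \cite{Gr} and
from non-divergence estimates on the space of lattices \cite{EMM}.
Represent the points of $\HH$ by vectors with $x^2=1$. The form
$\|v\|_x^2=2(vx)^2-v^2$ is positive definite, of determinant $\Delta$
on $\Lambda$. For a subspace $V\subset\Lambda_\QQ$ of dimension $r$,
let $|V|_x$ be the covolume of $V\cap\Lambda$ for this form, with
$|0|_x=1$. For $\lambda>0$, put
\[
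h_V^\lambda(x)=\log|V|_x-\frac r{2\rho}\log\Delta+\lambda r(\rho-r).
\]
This function vanishes for $V=0$ and $V=\Lambda_\QQ$; the other
subspaces will be called \emph{proper}. If neither of $V,V'$ contains
the other, the classical inequality
$|V\cap V'|_x|V+V'|_x\leq|V|_x|V'|_x$ gives
\begin{equation}\label{eq:sub}
h^\lambda_{V\cap V'}+h^\lambda_{V+V'}\leq h^\lambda_V+h^\lambda_{V'}-2\lambda.
\end{equation}

\begin{lem}\label{lem:convex}
The functions $h_V^\lambda$ are convex and $1$-Lipschitz on $\HH$.
There is an absolute constant $s_0$ such that, for every $x\in\HH$ and
every flag of proper subspaces, some point $x'$ at distance $s_0$ from
$x$ satisfies $h_V^\lambda(x')\geq h_V^\lambda(x)+1$ for all $V$ in
the flag.
\end{lem}

\begin{proof}
Consider a geodesic $x_s=x\cosh s+u\sinh s$. The forms
$\ell_\pm(v)=v(x\pm u)/\sqrt2$ extend to coordinates in which
\[
\|\cdot\|_{x_s}^2=\ee^{2s}\ell_+^2+\ee^{-2s}\ell_-^2+\ell_3^2+\dots+\ell_\rho^2.
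\]
By the Cauchy--Binet formula,
$|V|_{x_s}^2/|V|_x^2=a\ee^{2s}+a'+a''\ee^{-2s}$ with
$a,a',a''\geq0$. This proves the first assertion.

The coefficient $a$ is defined for every real subspace $V$ and depends
continuously on $(V,u)$. It is positive when $\ell_+$ does not vanish
on $V$ and the coordinates other than $\ell_-$ span $V^*$, that is,
when $x+u\notin V^\perp\cup V$. As $\rho\geq3$, the isotropic cone is
not contained in finitely many hyperplanes. So for each flag some $u$
makes all the coefficients $a$ positive. The real flag variety is
compact and $\HH$ is homogeneous, hence we can make them larger than a
positive constant depending only on $\rho\leq20$. The second assertion
follows.
\end{proof}

\begin{lem}\label{lem:thick}
Let $\mu=s_0+1$. There is a point $o$ of the nef cone such that
$h_V^\mu(o)\geq0$ for all $V$.
\end{lem}

\begin{proof}
Let $\varphi(x)=\min_Vh_V^\mu(x)\leq0$. By \eqref{eq:sub}, the proper
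subspaces with $h_V^\mu(x)<\varphi(x)+\mu$ form a flag. Let $x'$ be
the point given by Lemma \ref{lem:convex} for this flag. The other
proper subspaces satisfy $h_V^\mu(x')\geq\varphi(x)+\mu-s_0$. Thus
$\varphi(x')\geq\min(\varphi(x)+1,0)$, and after finitely many steps
we reach a zero of $\varphi$. Since $\varphi$ is invariant under the
Weyl group, we can move that zero into the nef cone.
\end{proof}

We now fix $\lambda=\max(110,\mu+10)$. For $V$ proper, we consider the
closed convex set $C_V=\{x\mid h_V^\lambda(x)\leq0\}$. Since
$h_V^\lambda(o)\geq10$, it is at distance at least $10$ from $o$.

\begin{lem}\label{lem:ball}
A ball of radius $55$ either meets $C_V$ for at most $19$ subspaces
$V$, or is contained in one of the sets $C_V$.
\end{lem}

\begin{proof}
A flag has at most $19$ proper members. Suppose that the ball, of
center $x$, meets $C_V$ and $C_{V'}$, where neither subspace contains
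the other. By \eqref{eq:sub},
$h^\lambda_W(x)\leq55-\lambda\leq-55$ for $W=V\cap V'$ or $W=V+V'$.
This subspace is proper, and $C_W$ contains the ball.
\end{proof}

\subsection{Chains of convex sets}

A \emph{chain} is a finite sequence of non-empty closed convex subsets
of $\HH$, not containing $o$, in which consecutive terms meet. The
\emph{width} of a subset of $\HH\setminus\{o\}$ is the supremum of the
angles at $o$ between two of its points. Widths are subadditive along
a chain.

\begin{lem}\label{lem:chain}
Suppose that every ball of radius $55$ meets at most $19$ terms of a
chain. If the union of the chain is at distance $d$ from $o$, its
width is at most $100\ee^{-d}$.
\end{lem}

\begin{proof}
A convex set at distance $d'$ from $o$ lies in a half-space at the
same distance. By the formula for the angle of parallelism, its width
is at most $4\arctan\ee^{-d'}\leq4\ee^{-d'}$.

We argue by induction on the number of terms. Call a term \emph{near}
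if its distance from $o$ is at most $d+\log100$; there is at least one
such term. Each maximal run of the other terms is a shorter chain, so
it has width at most $\ee^{-d}$.

Suppose that there are at least $20$ near terms. The part of the chain
from the first to the twentieth has width at most
$(20\cdot4+19)\ee^{-d}$. In each of these twenty terms take the point
closest to $o$, and project it radially to the sphere of center $o$
and radius $d$. The points move by at most $\log100<5$, and their
projections are at mutual distance at most $99\ee^{-d}\sinh d<50$. A
ball of radius $55$ then meets twenty terms, a contradiction.

So there are at most $19$ near terms and at most $20$ runs. The total
width is at most $(19\cdot4+20)\ee^{-d}<100\ee^{-d}$.
\end{proof}

\begin{prop}\label{prop:small}
Let $c=\ee^{-38\lambda}$ and $3\leq m\leq c\Delta^{1/\rho}$. The union
of the mirrors of the curves in a component of $\mathcal G_m$ has
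width less than $1/100$.
\end{prop}

\begin{proof}
Let $\delta$ be a $(-2)$-curve. By the choice of $c$, the set
$C_{\QQ\delta}$ contains every $x$ with
$\|\delta\|_x^2=2+2(\delta x)^2\leq m$. In particular it contains a
uniform neighborhood of the mirror. If $\delta,\delta'$ are adjacent
in $\mathcal G_m$, then $C_{\QQ\delta}$ meets $C_{\QQ\delta'}$.
Indeed, if $\delta\delta'\leq2$, the mirrors are at distance zero. If
$\delta\delta'>2$, the point $x$ proportional to $\delta+\delta'$
satisfies $\|\delta\|_x^2=\|\delta'\|_x^2=\delta\delta'$.

So for two curves $\delta,\delta'$ in the same component, there is a
chain of sets $C_V$ from $C_{\QQ\delta}$ to $C_{\QQ\delta'}$. Choose
one with the least number of terms; its terms are distinct. A ball
contained in some $C_W$ meets at most three of them, since otherwise
$C_W$ would give a shortcut. By Lemma \ref{lem:ball}, the hypothesis
of Lemma \ref{lem:chain} holds. The width of the chain is thus at most
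$100\ee^{-10}<1/100$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K3}]
We measure angles on the sphere at infinity from $o$. The point $o$ is
nef and lies on no mirror, so the cap of a curve is the closure of the
set of directions in which its mirror is seen. By Proposition
\ref{prop:small}, the union of the caps of a component has diameter at
most $1/100$.

Suppose that the orbit of a curve $\delta_0$ meets only finitely many
components. The stabilizer of the component $\mathcal K$ of $\delta_0$
then has finite index in $\Aut(Y)$. By Lemma \ref{lem:caps}~i), it has
finitely many orbits of $(-2)$-curves. So there is a constant $b$ such
that the mirror of any $(-2)$-curve has a point at distance at most
$b$ from the mirror of a curve of $\mathcal K$.

Fix a point $z$ in the cap of $\delta_0$. If the mirror of a curve is
far enough from $o$, then its cap is small, and the segment of length
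at most $b$ just found is seen under a small angle. Hence all but
finitely many caps lie within angle $1/10$ of $z$. By Lemma
\ref{lem:caps}~ii), the open hemisphere opposite to $z$ is covered by
finitely many caps. It is connected, so by Lemma \ref{lem:caps}~iii)
the caps which meet it belong to a single component. This contradicts
the bound $1/100$.
\end{proof}

\section{Further examples}\label{sec:examples}

\subsection{The cases $k=1$ and $k=2$}

For $k=1$, the condition in Theorem \ref{thm:main}~b) says that the
principal polarization $D$ has no elliptic curve of degree $1$, that
is, that $(B,D)$ is a Jacobian. Here $p=1$, and Proposition
\ref{prop:plane} gives the classical projection of the Kummer quartic
from a node.

For $k=2$, the condition for $a=1$ says that there is no elliptic
curve of degree at most $2$. The condition for $a=3$ can fail only if
$D'^2=8$ and $DD'=7$, and then $D'-D$ is an elliptic class of degree
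$1$. So, in any Picard number, a $(1,3)$-polarization without elliptic
curves of degree at most $2$ gives a replacement $2L_D-5A_1$. Since
$K(D)[3]=K(D)$, the new Kummer structure is $\hat B$.

\subsection{An exception to Theorem \ref{thm:link}}

Let $X$ be a generic Jacobian Kummer surface, with its configurations
$\cC$ of nodes and $\mathcal T$ of tropes. By Kond\=o \cite{Ko} and
Ohashi \cite{Oh}, $\Aut(X)$ is generated by the following involutions:
\begin{itemize}
\item the translations and the switches, which preserve
$\cC\cup\mathcal T$;
\item the projections, which fix $15$ nodes and $6$ tropes, and their
conjugates by the switches;
\item the Hutchinson--G\"opel involutions, which permute $12$ nodes
and $12$ tropes;
\item the Hutchinson--Weber involutions, which exchange $10$ nodes
with $10$ tropes.
\end{itemize}
Each generator thus sends $\cC$ and $\mathcal T$ to configurations
which share a curve with $\cC$ or $\mathcal T$. The union of their two
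linkage classes is therefore invariant under $\Aut(X)$. Since $X$ has
a single Kummer structure, it has at most two linkage classes.

\section*{Appendix}

\subsection*{A table}

For each $t\leq30$ to which \cite[Theorem 1]{RS2} applies, we give the
integers $p$ and $d$ of Corollary \ref{cor:rankone}. The second Kummer
structure is $B/K(M)[d]$. It is $B$ when $d=1$, and $\hat B$ when
$d=t$.
\[
\begin{array}{c|ccccccccccc}
t&1&3&5&6&7&9&10&11&13&14&15\\ \hline
p&1&3&9&3&7&9&5&99&25&63&5\\
d&1&3&1&3&7&9&5&11&1&7&5\\ \hline\hline
t&17&19&21&22&23&25&26&27&28&29&30\\ \hline
p&17&19&7&99&12167&49&325&243&7&9801&15\\
d&17&19&7&11&23&1&13&27&7&1&15
\end{array}
\]

\end{document}
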